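\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{con}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\title[Counter-examples for zero-cycles]
{Counter-examples to conjectures of Karpenko and Yagita for zero-cycles}
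\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Algebraic groups; generic torsors; Severi--Brauer varieties; zero-cycles; Chow rings; Grothendieck rings; algebraic cobordism.
{\em Mathematics Subject Classification (2020):} 20G15; 14C25; 19E08}


\begin{document}

\begin{abstract}
Karpenko conjectured that the Chow ring of a generic flag variety of a split semisimple group coincides with its graded Grothendieck ring. After counter-examples were found for spin groups, two weaker conjectures remained: that of Karpenko and Mackall on products of Severi--Brauer varieties, and that of Yagita on algebraic cobordism. We disprove both by showing that the Chow group of zero-cycles of a generic flag variety can have torsion. Over every field and for every prime $p$, we construct groups of type $A$ for which it has $p$-torsion of arbitrarily large rank. In characteristic different from $2$, we also give a group of rank $4$ for which it is $\Z\oplus(\Z/2)^2$. For this group Karpenko's conjecture fails in codimension $3$, the least possible.
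\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth variety over a field. We write $K(X)^{(i)}$ for the terms of the topological filtration on its Grothendieck ring, and $GK(X)$ for the associated graded ring. Taking structure sheaves of subvarieties defines a ring epimorphism
\begin{equation}\label{eq:phi}
\varphi\colon \CH(X)\to GK(X).
\end{equation}
The kernel of its $i$th component $\varphi^i$ is killed by $(i-1)!$ \cite[Example 15.3.6]{Fulton}. In particular, $\varphi^i$ is bijective for $i\le 2$.

Let $G$ be a split semisimple group over a field $k$, with a Borel subgroup $B$. Let $E$ be a generic $G$-torsor, that is, the generic fiber of $\GL(n)\to\GL(n)/G$ for an embedding $G\subset\GL(n)$. Karpenko conjectured in \cite{Kar17a} that $\varphi$ is an isomorphism for $X=E/B$. This is true for the simple groups of types $A$ and $C$ \cite{Kar17}, and for $\Spin(N)$ with $N\le 12$ \cite{Kar18}. Yagita \cite{Yagita} found that it is false for $\Spin(17)$ and $\Spin(19)$; see also \cite{Kar20}. Further spin groups were added by Baek and Karpenko \cite{BK}, an infinite family of them by Baek and Devyatov \cite{BD}, and several more, down to $\Spin(15)$, by Petrov, Wohlschlager and Zolotarev \cite{PWZ}.

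These counter-examples concern spin groups of rank at least $7$, the prime $2$, and cycles of dimension $3$ or $4$. They leave two ways of saving the conjecture. The first is to restrict the class of groups.

\begin{con}[Karpenko--Mackall \cite{KM}]\label{con:KM}
If $X$ is a product of Severi--Brauer varieties whose Chow ring is generated by Chern classes, then $\varphi$ is an isomorphism.
\end{con}

By \cite{KM}, this is equivalent to Karpenko's conjecture for the semisimple groups all of whose components have type $A$ or $C$. The second way is to replace $K$-theory by algebraic cobordism $\Omega$. Let $\bar X$ denote $X$ over an algebraic closure of its base field.

\begin{con}[Yagita]\label{con:Y}
If $\Char k=0$ and $X=E/B$, then the restriction map $\Omega(X)\to\Omega(\bar X)$ is injective.
\end{con}

This is \cite[Conjecture 8.6]{Yagita}, in the form in which it is recorded as open in \cite[\S3]{PWZ}. For a given group it is a consequence of Karpenko's conjecture, and it would still reduce the computation of $\CH(X)$ to a computation on $\bar X$.

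Each of the three conjectures predicts that a zero-cycle is determined, up to rational equivalence, by its degree (Lemma \ref{lem:torsion}). In this paper we show that this prediction is false.

\begin{thm}\label{thm:A}
Let $k$ be any field, $p$ a prime, and $g\ge1$ an integer. There is a quotient $G$ of $\SL(p)^{g(p^2+2p)}$ by a central subgroup such that $\CH_0(E/B)$ contains $(\Z/p)^{2^g-1}$.
\end{thm}

A different method gives a much smaller example.

\begin{thm}\label{thm:B}
Assume that $\Char k\neq2$. Let $m\ge4$ be a power of $2$, and let
\[
G=\SL(2)^m/\{z\in\mu_2^m\mid z_1\cdots z_m=1\}.
\]
Then $\CH_0(E/B)$ contains $(\Z/2)^{m-2}$. If $m=4$, then
\[
\CH_0(E/B)\simeq\Z\oplus(\Z/2)^2,
\]
and $\varphi^3$ is not injective for $E/B$.
\end{thm}

\begin{cor}\label{cor:main}
Conjecture \ref{con:KM} fails in every characteristic, and Conjecture \ref{con:Y} fails over every field of characteristic $0$. In both cases the kernel can have $p$-torsion for any prescribed prime $p$.
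\end{cor}

Projective homogeneous varieties with torsion in $\CH_0$ were constructed by Chernousov and Merkurjev \cite{CM}. Such examples do not settle the generic case, because torsion on a special fiber need not come from the generic one. On a generic flag variety every zero-cycle is a polynomial in Chern classes. We must distinguish two such polynomials of the same degree, so the degree map, which is the final test in \cite{Kar20,BK,BD}, is of no use. We now sketch what replaces it.

For Theorem \ref{thm:A}, we arrange algebras of degree $p$ in a $p\times p$ square and require the tensor product of each row and of each column to have index dividing $p$. The rows give one zero-cycle, and the columns give another of the same degree. We specialize to a torsor under a finite commutative subgroup $A\times W$ and add up the restrictions of an $A$-equivariant class to the $A$-fixed points, taking one point in each $W$-orbit. Under a condition on $W$, this sum respects rational equivalence of zero-cycles (Proposition \ref{prop:trace}). It is nonzero for the rows and zero for the columns. Finite abelian subgroups were used to study splitting fields in \cite{RY}, and our argument includes a degeneration of cycles by a torus, as in \cite{FMSS}.

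In Theorem \ref{thm:B}, the variety is a product of $m$ conics whose Brauer classes add up to zero. Let $e$ be the class of $\mathcal O(1,\dots,1)$, and let $a_i$ be the anticanonical class of the $i$th conic. We show that in any relation of degree $m$ among these classes, the coefficient of $e^{m-1}$ is a multiple of $a_1+\dots+a_m$ modulo $2$ (Proposition \ref{prop:coefficient}). A relation is a sum of push-forwards $\pi_*(y)$ from families over bases of smaller dimension. We compare $\pi_*(y)$ with $\pi_*(y^2)$ by Steenrod operations, and we constrain push-forwards of squares by lifting them to $K$-theory modulo $2$. Steenrod operations were used by Benoist and Ottem \cite{BO}, in another setting, to show that a class is not a push-forward.

Our groups are not simple. We do not decide whether $\CH_0(E/B)$ can have torsion for a simple group, for instance a spin group.

Throughout, $\Ch$ denotes the Chow ring modulo the prime $p$ under consideration, and $[1,m]=\{1,\dots,m\}$.

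\section{Generic products of Severi--Brauer varieties}\label{sec:generic}

\subsection{The groups}

Let $I$ be a finite set. Let $\cS$ be a family of subsets of $I$, each of which has an element lying in no other member of the family. Put
\[
C=\Big\{z\in\Gm^I\ \Big|\ \prod_{i\in S}z_i=1\text{ for all }S\in\cS\Big\},
\]
\[
H=\GL(p)^I/C,\qquad G=\SL(p)^I/(C\cap\mu_p^I).
\]
Then $C$ is a split torus, $H$ is split reductive, and $G$ is the derived group of $H$. Let $T\subset H$ be the image of the diagonal torus.

The group $H$ acts transitively on $Y=(\PP^{p-1})^I$. Write $Y=H/P$. A Levi subgroup of $P$ is isomorphic to $\GL(p-1)^I\times\Gm^{\cS}$. For $S\in\cS$, the tensor product of the bundles $\mathcal O(1)$ on the factors indexed by $S$ is $H$-equivariant. It therefore descends to the twist of $Y$ by any $H$-torsor. We denote its first Chern class by $e_S$.

\subsection{The Chow ring}\label{subsec:chow}

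Choose an embedding $H\subset\GL(n)$, and let $U$ be the variety of $n'\times n$ matrices of rank $n$, for a large integer $n'$. Then $M=U/H$ is smooth and quasi-projective, and it approximates the classifying space of $H$ \cite{Totaro,EG}. From now on, $X$ denotes the generic fiber of $U/P\to M$. It is a product of Severi--Brauer varieties, of dimension
\[
d=(p-1)|I|.
\]
The restriction $\CH(U/P)\to\CH(X)$ is surjective. By the description of the Levi subgroup, $\CH(X)$ is generated by Chern classes and is finitely generated as a group. Since $X$ splits over a finite extension, $\CH_0(X)$ has rank $1$. Hence
\begin{equation}\label{eq:rank}
\dim_{\F_p}\Ch_0(X)\ge s+1\quad\Longrightarrow\quad(\Z/p)^s\subset\CH_0(X).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $E$ be a generic $G$-torsor. Then $\CH_0(E/B)\simeq\CH_0(X)$.
\end{lemma}
\begin{proof}
Purely transcendental extensions do not change Chow groups. Any two generic $G$-torsors, as well as the generic fiber of $U\to U/G$, become isomorphic over such extensions (cf.\ \cite[Lemma 2.1]{Kar17a}). So we may take $E$ to be this generic fiber. The map $U/G\to M$ is a torsor under the split torus $H/G$. Thus $E/(P\cap G)$ is obtained from $X$ by a purely transcendental extension. Finally, $E/B\to E/(P\cap G)$ is the product of the complete flag bundles of the tangent bundles of the Severi--Brauer factors. It is a tower of projective bundles, and so it induces an isomorphism on $\CH_0$.
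\end{proof}

\begin{lemma}\label{lem:specialize}
If a polynomial in the classes $e_S$ vanishes in $\Ch(X)$, then it vanishes in $\Ch(X')$ for every twist $X'$ of $Y$ by an $H$-torsor over an infinite field containing $k$.
\end{lemma}
\begin{proof}
The polynomial vanishes on the preimage in $U/P$ of a dense open subset of $M$. By versality \cite[Part 1, \S5]{GMS}, the given torsor is the fiber of $U\to M$ at a point of this subset. Pull back to that point.
\end{proof}

\subsection{The Grothendieck ring and cobordism}

\begin{lemma}\label{lem:torsion}
Let $X'$ be a twisted flag variety, and let $x\in\CH_0(X')$ be a torsion element. Then $\varphi(x)=0$. In characteristic $0$, the corresponding element of $\Omega_0(X')\simeq\CH_0(X')$ restricts to zero in $\Omega(\bar X')$.
\end{lemma}
\begin{proof}
The top component of $GK(X')$ is a subgroup of $K(X')$, which is torsion-free by \cite{Panin}. The isomorphism $\Omega_0\simeq\CH_0$ is proved in \cite[\S4.5]{LM}, and $\Omega(\bar X')$ is torsion-free because $\bar X'$ is cellular.
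\end{proof}

\section{Congruence relations for zero-cycles}\label{sec:relations}

In this section we prove two necessary conditions for a zero-cycle on $X$ to be divisible by $p$.

\subsection{Sums over fixed points}

Let $V$ be a finite-dimensional $\F_p$-vector space. A \emph{labeling} is a family $(v_i)_{i\in I}$ of nonzero vectors in $V$. It defines linear maps
\[
\rho_S\colon\F_p^I\to V,\qquad\rho_S(w)=\sum_{i\in S}w_iv_i\qquad(S\in\cS).
\]
Let $W$ be the intersection of their kernels. For a line $L\subset V$, put $I_L=\{i\in I\mid v_i\in L\}$.

\begin{dfn}
The labeling is \emph{admissible} if $W\cap\F_p^{I_L}=0$ for every line $L\subset V$.
\end{dfn}

For a polynomial $f$ over $\F_p$ in variables indexed by $\cS$, put
\begin{equation}\label{eq:tau}
\tau(f)=\sum_{w\in\F_p^I/W}f\big((\rho_S(w))_{S}\big)\in\Sym(V).
\end{equation}

\begin{prop}\label{prop:trace}
Let $f$ be homogeneous of degree $d$, and assume that $f((e_S)_S)=0$ in $\Ch_0(X)$. Then $\tau(f)=0$ for every admissible labeling.
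\end{prop}
\begin{proof}
We first construct a special torsor. Let $A\simeq\mu_p^s$ be the diagonalizable group scheme with character group $V$. Index the basis of the $i$th copy of $k^p$ by $c\in\F_p$. Let $A$ act on the $c$th basis vector by the character $-cv_i$, and let $w\in W$ permute the basis by $c\mapsto c+w_i$. The commutator of $a\in A$ and $w\in W$ is, up to inversion, the family of scalars $((w_iv_i)(a))_{i\in I}$. It lies in $C$ by the definition of $W$. We thus obtain a homomorphism $A\times W\to H$.

Choose a Galois extension $F_1/F_0$ with group $W$, where $F_0$ is an infinite field containing $k$. Let $Y_0$ be the corresponding twist of $Y$. The group $A$ acts on $Y_0$, and the classes $e_S$ are defined in the equivariant Chow ring $\Ch_A(Y_0)$. Embed $A$ in the split torus $Q=\Gm^s$ over $F_0$, and consider
\[
\cY=(Q\times Y_0)/A\longrightarrow Q/A.
\]
Its generic fiber $X'$ is the twist of $Y$ by an $H$-torsor. By Lemma \ref{lem:specialize}, $f((e_S)_S)$ vanishes in $\Ch(X')$.

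We claim that the restriction $\CH(\cY)\to\CH(X')$ is an isomorphism. It suffices to show that a closed subvariety $\Gamma\subset\cY$ not dominating $Q/A$ has class zero. Such a $\Gamma$ lies over the zero locus of a nonzero Laurent polynomial $h$. The torus $Q$ acts on $\cY$, compatibly with its action on $Q/A$. Choose a cocharacter $\lambda$ of $Q$ for which the monomials of $h$ have distinct weights. Let $\Gamma'$ be the closure of
\[
\{(\lambda(x)\gamma,x)\mid \gamma\in\Gamma,\ x\in\Gm\}
\]
in $\cY\times\mathbb A^1$. Its fiber at $x=1$ is $\Gamma$. For a suitable integer $b$, the function $x^bh(\lambda(x)^{-1}\,\cdot\,)$ is regular on $\cY\times\mathbb A^1$, vanishes on $\Gamma'$, and restricts to a nonzero monomial at $x=0$. So the fiber of $\Gamma'$ at $0$ is empty. By homotopy invariance, $[\Gamma]=0$, as claimed.

The variety $Q\times Y_0$ is the complement of the coordinate hyperplanes in a sum of $s$ equivariant line bundles on $Y_0$. Hence
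\[
\Ch(\cY)=\Ch_A(Y_0)/V\Ch_A(Y_0),
\]
where $V$ is the component of degree $1$ of $\Ch(BA)=\Sym(V)$. We conclude that
\begin{equation}\label{eq:inideal}
f((e_S)_S)\in V\cdot\Ch_A^{d-1}(Y_0).
\end{equation}

Over $F_1$, any $z\in\Ch_A(Y_0)$ becomes a polynomial over $\Sym(V)$ in the hyperplane classes $h_i$, $i\in I$. The coordinate points of $Y$ are fixed by $A$ and are indexed by $w\in\F_p^I$. The restriction $z(w)\in\Sym(V)$ is obtained by substituting $w_iv_i$ for $h_i$. In particular, $e_S(w)=\rho_S(w)$. The Galois group $W$ permutes these points by translation, so $z(w)$ depends only on the class of $w$ modulo $W$. Therefore
\[
\tau(z)=\sum_{w\in\F_p^I/W}z(w)
\]
defines a graded $\Sym(V)$-linear map $\Ch_A(Y_0)\to\Sym(V)$, which sends $f((e_S)_S)$ to $\tau(f)$.

Let $L\subset V$ be a line. By admissibility, $\F_p^{I_L}$ embeds in $\F_p^I/W$. Thus $\tau(z)$ splits into sums in which the coordinates $w_i$, $i\in I_L$, run independently through $\F_p$, while the other coordinates are fixed. For every $b\ge0$, the sum $\sum_{c\in\F_p}(cv_i)^b$ is divisible by $v_i^{p-1}$. So $\tau(z)$ is divisible by $\prod_{i\in I_L}v_i^{p-1}$. For different lines these products are coprime. Hence $\tau(z)$ is divisible by $\prod_{i\in I}v_i^{p-1}$, which has degree $d$. It follows that $\tau$ vanishes on $\Ch_A^{d-1}(Y_0)$, and (\ref{eq:inideal}) gives $\tau(f)=0$.
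\end{proof}

\subsection{Push-forwards of squares}\label{subsec:squares}

In the rest of this section, $\Char k\ne2$, $p=2$, $I=[1,m]$ and $\cS=\{I\}$, where $m\ge4$ is a power of $2$. Put $r=m-1$.

Now $P$ is a Borel subgroup, and $X=C_1\times\dots\times C_m$ is a product of conics. The character group of $T$ has a basis $e,a_1,\dots,a_m$. On $X$, the element $e$ gives the class $e_I$, and the root $a_i$ gives the first Chern class of the tangent bundle of $C_i$. The Weyl group is generated by commuting reflections $s_i$, where
\[
s_i(e)=e-a_i,\qquad s_i(a_i)=-a_i,\qquad s_i(a_l)=a_l\quad(l\ne i).
\]
Put $M_T=U/T$ and $N=4m$. We take $n'$ so large that $\CH(M_T)$ agrees with $\Z[e,a_1,\dots,a_m]$ in degrees at most $N$. Since $M_T\to U/P$ is an affine bundle, the generic fiber of $M_T\to M$ has the same Chow ring as $X$.

By a \emph{test morphism} we mean a projective morphism $\pi\colon Z\to M$, where $Z$ is a smooth variety of dimension $\dim M-1$. We put $Z_T=Z\times_MM_T$, and we keep the letter $\pi$ for base changes of $\pi$. The push-forward $\pi_*$ raises codimension by $1$ and commutes with the action of the Weyl group on $Z_T$ and $M_T$.

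\begin{lemma}\label{lem:support}
If $k$ is algebraically closed, then the kernel of $\Ch^m(M_T)\to\Ch_0(X)$ is spanned by the classes $\pi_*(y)$, where $\pi\colon Z\to M$ is a test morphism and $y\in\Ch^r(Z_T)$.
\end{lemma}
\begin{proof}
The kernel is spanned by the classes of closed subvarieties $\Gamma\subset M_T$ of codimension $m$ that do not dominate $M$. Let $Z_0$ be the closure of the image of $\Gamma$, and let $c\ge1$ be its codimension. By Gabber's theorem \cite[Theorem 2.1]{IT}, there are a smooth variety $Z_1$ and a projective surjective morphism $Z_1\to Z_0$ that is generically finite of odd degree.

Extend the scalars of the generic fiber of $\Gamma\to Z_0$ to $k(Z_1)$, and let $y_1$ be the closure of the resulting cycle in $Z_1\times_MM_T$. It has codimension $m-c$, and its push-forward is an odd multiple of $[\Gamma]$. Take $Z=Z_1\times\PP^{c-1}$ and $y=y_1\times[\mathrm{pt}]$.
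\end{proof}

Fix a test morphism $\pi\colon Z\to M$.

\begin{lemma}\label{lem:reflection}
For $w\in\Ch^j(Z_T)$ and $i\in I$, there is $\partial_iw\in\Ch^{j-1}(Z_T)$ such that $s_i(w)=w+a_i\,\partial_iw$.
\end{lemma}
\begin{proof}
The subgroup $H_i$ generated by $T$ and the $i$th factor $\SL(2)$ is isomorphic to $\GL(2)\times\Gm^{m-1}$, with $e$ and $e-a_i$ the weights of the standard representation. So $Z_T$ is an affine bundle over the projective bundle of a vector bundle of rank $2$ on $Z\times_M(U/H_i)$. By the projective bundle theorem, $w=w'+ew''$, where $w'$ and $w''$ come from this base. They are fixed by $s_i$. Take $\partial_iw=w''$.
\end{proof}

Let $t$ be the hyperplane class on an additional factor $\PP^N$, and let $S^b$ be the cohomological Steenrod operations \cite[\S61]{EKM}. For $w\in\Ch^j(Z_T)$, put
\begin{equation}\label{eq:St}
S_t(w)=\sum_{b=0}^jS^b(w)\,t^{j-b}=wt^j+\dots+w^2\ \in\ \Ch^{2j}(Z_T\times\PP^N).
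\end{equation}
The operation $S_t$ is additive and multiplicative, commutes with the Weyl group, and sends $a_i$ to $a_i(a_i+t)$. Hence Lemma \ref{lem:reflection} gives
\begin{equation}\label{eq:Streflection}
s_iS_t(w)=S_t(w)+a_i(a_i+t)\,S_t(\partial_iw).
\end{equation}

\begin{dfn}\label{dfn:balanced}
For $i\ne l$, put
\[
D_{il}=\frac{\partial}{\partial a_i}+\frac{\partial}{\partial a_l}+\frac{\partial}{\partial e}.
\]
A polynomial $\Phi\in\F_2[e,a_1,\dots,a_m,t]$ is \emph{balanced} if, for all $i\ne l$, the polynomial $D_{il}\Phi$ vanishes under the substitution $a_i=a_l=t$.
\end{dfn}

\begin{prop}\label{prop:balanced}
Let $w\in\Ch^j(Z_T)$ with $j\le r$. Then
\[
\Phi(w):=\pi_*\big(S_t(w)^2\big)\in\F_2[e,a_1,\dots,a_m,t^2]
\]
is a balanced homogeneous polynomial of degree $4j+1$.
\end{prop}
\begin{proof}
Only the property of being balanced needs proof. If $x$ is one of $e,a_1,\dots,a_m,t$, and $L$ is the line bundle with first Chern class $x$, put $\mathbf x=[L]-1$ in $K$-theory. In degrees at most $N$, the Chow ring of $M_T\times\PP^N$ is torsion-free, so $\varphi$ is bijective in these degrees. Thus, modulo $2$ and the $(N+1)$st term of the filtration, $K(M_T\times\PP^N)$ is the ring of polynomials over $\F_2$ in $\mathbf e,\mathbf a_1,\dots,\mathbf a_m,\mathbf t$, truncated above degree $N$. The topological filtration corresponds to the order of vanishing at the origin.

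Fix $i\ne l$ and put $\sigma=s_is_l$. By (\ref{eq:Streflection}), $\sigma S_t(w)+S_t(w)$ lies in the ideal generated by $a_i+t$ and $a_l+t$. Choose $\mathbf w\in K(Z_T\times\PP^N)^{(2j)}$ representing $\varphi(S_t(w))$ modulo $2$. Then
\[
\sigma\mathbf w+\mathbf w\equiv(\mathbf a_i+\mathbf t)\mathbf w_1+(\mathbf a_l+\mathbf t)\mathbf w_2+\mathbf w_3\pmod 2
\]
for some $\mathbf w_1,\mathbf w_2$ and some $\mathbf w_3\in K(Z_T\times\PP^N)^{(2j+1)}$. Square this congruence and push it forward. The element $\pi_*(\mathbf w_3^2)$ has order at least $4j+3$. Therefore $\mathbf F=\pi_*(\mathbf w^2)$ satisfies the following:
\begin{equation}\label{eq:order}
(\sigma\mathbf F+\mathbf F)\big|_{\mathbf a_i=\mathbf a_l=\mathbf t}\quad\text{has order at least }4j+3.
\end{equation}

On the other hand, $\mathbf F$ has order at least $4j+1$, and its component of degree $4j+1$ is $\Phi(w)$. The automorphism $\sigma$ inverts $1+\mathbf a_i$ and $1+\mathbf a_l$, and it divides $1+\mathbf e$ by their product. After the substitution $\mathbf a_i=\mathbf a_l=\mathbf t$, it thus changes each of $\mathbf a_i,\mathbf a_l,\mathbf e$ by $\mathbf t^2$ plus terms of higher order. It fixes the other variables. Hence the component of degree $4j+2$ of the expression in (\ref{eq:order}) is
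\[
t^2\cdot D_{il}\Phi(w)\big|_{a_i=a_l=t}.
\]
As $4j+2\le N$, this polynomial is zero.
\end{proof}

We now combine these facts with two statements about polynomials, which are proved in Appendix \ref{app}.

\begin{prop}\label{prop:coefficient}
Let $z\in\F_2[e,a_1,\dots,a_m]$ be homogeneous of degree $m$. If $z$ vanishes in $\Ch_0(X)$, then the coefficient of $e^r$ in $z$ is a multiple of $a_1+\dots+a_m$.
\end{prop}
\begin{proof}
The hypothesis is preserved by extension of $k$, so we may assume that $k$ is algebraically closed. By Lemma \ref{lem:support}, we may assume that $z=\pi_*(y)$ with $y\in\Ch^r(Z_T)$. Put
\[
f=\pi_*(S_t(y)),\qquad\Phi=\Phi(y),\qquad\Phi_i=\Phi(\partial_iy).
\]
Modulo $2$, the reflection $s_i$ acts on polynomials by $e\mapsto e+a_i$. So (\ref{eq:Streflection}) and its square show that $f(e+a_i)+f(e)$ is divisible by $a_i+t$, and that
\[
\Phi(e+a_i)+\Phi(e)=a_i^2(a_i+t)^2\,\Phi_i.
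\]

By (\ref{eq:St}), the coefficients of $t^r$ and $t^0$ in $f$ are $z$ and $\pi_*(y^2)$, respectively. By Lemma \ref{lem:poly1}, the coefficient of $e^r$ in $z$ is congruent, modulo $a_1+\dots+a_m$, to the coefficient of $e^{2r}$ in $\pi_*(y^2)$. Again by (\ref{eq:St}), the latter is the coefficient of $e^{2r}t^{2r}$ in $\Phi$. The polynomials $\Phi$ and $\Phi_i$ are balanced by Proposition \ref{prop:balanced}. Hence this coefficient is a multiple of $a_1+\dots+a_m$ by Proposition \ref{prop:poly2}.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that $g=1$. Put
\[
I=(\F_p\cup\{\infty\})^2\setminus\{(\infty,\infty)\}.
\]
Let $\cS$ consist of the rows $R_i=\{i\}\times(\F_p\cup\{\infty\})$ and the columns $R'_j=(\F_p\cup\{\infty\})\times\{j\}$, for $i,j\in\F_p$. Each of the elements $(i,\infty)$ and $(\infty,j)$ lies in just one member of $\cS$, so Section \ref{sec:generic} applies. We have $|I|=p^2+2p$. Consider the two monomials of degree $d$
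\[
x=\prod_{i\in\F_p}e_{R_i}^{\,p^2-1}\prod_{j\in\F_p}e_{R'_j}^{\,p-1},
\qquad
x'=\prod_{i\in\F_p}e_{R_i}^{\,p-1}\prod_{j\in\F_p}e_{R'_j}^{\,p^2-1}.
\]

Let $V$ have basis $\alpha,\beta$. Label every element of the column $R'_j$ by $\alpha+j\beta$, and every element $(i,\infty)$ by $\beta$. Each nonempty set $I_L$ is either a column or the set of all $(i,\infty)$, and it meets each row once. If $w\in W$ is supported on $I_L$, then the equations $\rho_{R_i}(w)=0$ force all its coordinates to vanish, except possibly one coordinate $w_{(\infty,j)}$. That coordinate vanishes because $\rho_{R'_j}(w)=0$. So the labeling is admissible.

The rows are disjoint, the labels in each row span $V$, and the coordinate $w_{(\infty,j)}$ affects only $\rho_{R'_j}$. Hence the maps $\rho_S$ identify $\F_p^I/W$ with $V^p\times\prod_j\F_p(\alpha+j\beta)$. Since $\sum_{c\in\F_p}c^{p-1}=-1$, we get
\[
\tau(x)=\Big(\sum_{v\in V}v^{p^2-1}\Big)^p\prod_{j\in\F_p}\big(-(\alpha+j\beta)^{p-1}\big).
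\]
This is nonzero, because
\[
\sum_{v\in V}v^{p^2-1}=\sum_{b=1}^{p}\binom{p^2-1}{b(p-1)}\alpha^{b(p-1)}\beta^{(p+1-b)(p-1)}
\]
and these binomial coefficients are $\pm1$ modulo $p$. In contrast, $\tau(x')$ has the factor $\sum_{v\in V}v^{p-1}=0$. Interchanging rows and columns gives a second admissible labeling, whose sum $\tau'$ satisfies $\tau'(x)=0$ and $\tau'(x')\ne0$.

For arbitrary $g$, take the disjoint union of $g$ copies of $(I,\cS)$. Choosing $x$ or $x'$ on each copy and multiplying gives $2^g$ monomials of top degree. Choosing one of the two labelings on each copy gives $2^g$ admissible labelings with values in $V^g$. The sum (\ref{eq:tau}) is then the product of the sums for the separate copies. So it is nonzero exactly when the two sequences of choices match. By Proposition \ref{prop:trace}, the $2^g$ monomials are linearly independent in $\Ch_0(X)$. Now apply (\ref{eq:rank}) and Lemma \ref{lem:compare}.
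\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use the notation of Section \ref{subsec:squares}. By Proposition \ref{prop:coefficient}, the classes $y_i=a_ie^{m-1}$ span a subspace of dimension at least $m-1$ in $\Ch_0(X)$. The first statement follows from (\ref{eq:rank}) and Lemma \ref{lem:compare}.

Let $m=4$. Since $a_i^2=0$ on $X$, the group $\CH_0(X)$ is generated by the classes
\[
x_J=e^{|J|}\prod_{j\notin J}a_j,\qquad J\subset[1,4].
\]
The projection of $X$ onto the threefold $X_i=\prod_{j\ne i}C_j$ is the projective bundle of the direct image of $\mathcal O(1,1,1,1)$. The Chern classes of this direct image pull back to $2e-a_i$ and $e(e-a_i)$. Any class of codimension $4$ pulled back from $X_i$ is zero. For $i\in J$ and $|J|=1,2,3,4$, multiply $\prod_{j\notin J}a_j$ by
\[
2e-a_i,\qquad e(e-a_i),\qquad(2e-a_i)\,e(e-a_i),\qquad e^2(e-a_i)^2,
\]
respectively. Writing $J'=J\setminus\{i\}$, we obtain the respective relations
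\[
2x_J=x_{J'},\qquad x_J=x_{J'},\qquad2x_J=3x_{J'},\qquad x_J=2x_{J'}.
\]
So all $x_J$ with $|J|=1$ or $2$ equal a single class $x$, and
\[
x_\emptyset=2x,\qquad e^4=2y_i=3x.
\]
In particular $x=2(y_1-x)$ and $y_1=3(y_1-x)$. Moreover, $a_1+\dots+a_4=2e$, because $\CH^1(X)$ embeds in $\CH^1(\bar X)$. This gives $y_1+\dots+y_4=4y_1$. Thus $\CH_0(X)$ is generated by $y_1-x$, $y_2-y_1$ and $y_3-y_1$, and the last two are killed by $2$. The group is infinite, and its quotient modulo $2$ has dimension at least $3$. Hence it is $\Z\oplus(\Z/2)^2$.

Finally, $E/B$ is likewise a projective line bundle over a product $X'$ of three conics. So $\CH^3(X')=\CH_0(X')\simeq\CH_0(E/B)$ has nonzero torsion, which lies in the kernel of $\varphi$ by Lemma \ref{lem:torsion}. The pull-back $\CH^3(X')\to\CH^3(E/B)$ is injective and commutes with $\varphi$. Therefore $\varphi^3$ is not injective for $E/B$.
\end{proof}

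\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $G$ and $X$ as in the proof of Theorem \ref{thm:A}. By Section \ref{subsec:chow}, $X$ satisfies the hypothesis of Conjecture \ref{con:KM}. Both $\CH_0(X)$ and $\CH_0(E/B)$ have an element of order $p$. Apply Lemma \ref{lem:torsion} to each of them.
\end{proof}

\appendix
\section{Polynomial congruences modulo $2$}\label{app}

In this appendix we prove the two statements used in Proposition \ref{prop:coefficient}. As before, $m\ge4$ is a power of $2$ and $r=m-1$. Put
\[
R=\F_2[a_1,\dots,a_m,t],\qquad R'=\F_2[a_1,\dots,a_m,t^2],\qquad u=e^2+te,
\]
and write $\Delta_if=f(e+a_i)+f(e)$ for $f\in R[e]$.

For $0\le j\le r$, the coefficient of $e^r$ in $u^j$ is $\binom{j}{r-j}t^{2j-r}$. The binary expansions of $j$ and $r-j$ have no common digit $1$. So by Lucas's theorem,
\begin{equation}\label{eq:lucas}
\text{the coefficient of $e^r$ in $u^j$ is }
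\begin{cases}t^r&\text{if }j=r,\\0&\text{if }j<r.\end{cases}
\end{equation}

\begin{lemma}\label{lem:poly1}
Let $f\in R[e]$ be homogeneous of degree $2r+1$, and assume that $a_i+t$ divides $\Delta_if$ for every $i$. Then the coefficients of $e^rt^r$ and $e^{2r}t^0$ in $f$ differ by a multiple of $a_1+\dots+a_m$.
\end{lemma}
\begin{proof}
Write $f=\sum_{j=0}^r\alpha_ju^j+eh$, with $\alpha_j\in R$ and $h\in R[u]$. Then $f(e+t)+f(e)=th$, and this vanishes when $a_i=t$. So $h=\Theta h'$, where $\Theta=\prod_i(a_i+t)$ and $h'$ has degree $2r-m=r-1$. Let $\varepsilon\in\F_2$ be the coefficient of $e^{r-1}$ in $h'$. By (\ref{eq:lucas}), the coefficient of $e^r$ in $f$ is $\alpha_rt^r+\varepsilon\Theta$. Thus the coefficient of $e^rt^r$ is
\[
\alpha_r|_{t=0}+\varepsilon(a_1+\dots+a_m).
\]
At $t=0$, the term $eh$ involves only odd powers of $e$. So the coefficient of $e^{2r}t^0$ is $\alpha_r|_{t=0}$.
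\end{proof}

\begin{prop}\label{prop:poly2}
Let $\Phi\in R'[e]$ be homogeneous of degree $4r+1$. Assume that $\Delta_i\Phi=a_i^2(a_i+t)^2\,\Phi_i$ for every $i$, and that $\Phi,\Phi_1,\dots,\Phi_m$ are balanced. Then the coefficient of $e^{2r}t^{2r}$ in $\Phi$ is a multiple of $a_1+\dots+a_m$.
\end{prop}
\begin{proof}
Put $v=u^2=e^4+t^2e^2$ and $\xi_i=a_i^2(a_i+t)^2$, so that $\Delta_iv=\xi_i$. Since $v$ is monic in $e$, a polynomial in $e$ over any quotient ring of $R$ has a unique expansion in powers of $v$ with coefficients of degree less than $4$ in $e$. Write
\[
\Phi=\sum_{j=0}^rv^j\beta_j,\qquad\beta_j=\alpha_j+b_je+c_je^2+d_je^3,\qquad\alpha_j,b_j,c_j,d_j\in R'.
\]
Here $\beta_j$ is homogeneous of degree $4(r-j)+1$. The derivations $D_{il}$ kill $v$ and do not raise the degree in $e$. Hence the coefficients in the expansion of a balanced polynomial are balanced.

Put $j_0=m/2-1$, an odd integer. For $j<j_0$, the term $v^j\beta_j$ has degree less than $2r$ in $e$. By (\ref{eq:lucas}), the coefficient of $e^{2r}$ in $\Phi$ is therefore $\alpha_rt^{2r}$ plus an $\F_2[t]$-linear combination of the $c_j$ with $j\ge j_0$. The coefficient of $e^{2r}t^{2r}$ is linear in $a_1,\dots,a_m$. So it suffices to prove the following:
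\begin{enumerate}
\item[($a$)] $\alpha_r$ is a multiple of $a_1+\dots+a_m$;
\item[($b$)] $c_j$ is divisible by $a_1\cdots a_m$ for every $j\ge j_0$.
\end{enumerate}

Fix $j\ge j_0$. Reducing $\Delta_i\Phi$ modulo $\xi_i$ shows that $\xi_i$ divides $\Delta_i\beta_j$. The coefficient of $e^2$ in $\Delta_i\beta_j$ is $a_id_j$. Thus $d_j$ is divisible by $\prod_ia_i(a_i+t)^2$, which has degree $3m$. As $\deg d_j\le2m-2$, we get $d_j=0$. Consequently $\Delta_i\beta_j=\xi_i\kappa_i$, where $\kappa_i\in R'$ depends on $j$ and satisfies
\begin{equation}\label{eq:kappa}
b_j+a_ic_j=a_i(a_i+t)^2\kappa_i.
\end{equation}
Set $a_q=0$. Equation (\ref{eq:kappa}) with index $q$ gives $b_j=0$, and the equations with $i\ne q$ then give $c_j=(a_i+t)^2\kappa_i$. Hence there are $\ell_q\in R'$ such that
\begin{equation}\label{eq:restrict}
c_j|_{a_q=0}=\ell_q\prod_{h\ne q}(a_h+t)^2,\qquad
\kappa_i|_{a_q=0}=\ell_q\prod_{h\ne i,q}(a_h+t)^2\quad(i\ne q).
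\end{equation}

For $j=r$, the element $b_r$ is a constant that vanishes at $a_q=0$. So $\beta_r=\alpha_r$ is a linear form in $a_1,\dots,a_m$. It is balanced, so all its coefficients are equal. This proves ($a$).

To prove ($b$), we must show that every $\ell_q$ is zero. If $j>j_0$, this follows from (\ref{eq:restrict}), because $\deg c_j\le2m-5$. Now let $j=j_0$. Then $\ell_q$ is a linear form in the variables $a_h$, and $\kappa_i$ has degree $2m-3$. Expanding $\Phi(e+a_i)$ modulo $\xi_i^2$ gives
\[
\Phi_i\equiv\sum_{s\ge0}v^s\Big(\frac{\Delta_i\beta_s}{\xi_i}+(s+1)\beta_{s+1}(e+a_i)\Big)\pmod{\xi_i},
\]
where $\beta_s=0$ for $s>r$. Since $j_0+1$ is even, the coefficient of $v^{j_0}$ on the right is $\kappa_i$. The polynomial $\xi_i$ is killed by $D_{il}$ and vanishes at $a_i=t$. As $\Phi_i$ is balanced, it follows that $D_{il}\kappa_i$ vanishes at $a_i=a_l=t$, for every $l\ne i$.

Fix $l\ne i$, and put $\bar\kappa=\kappa_i|_{a_i=a_l=t}$. The polynomial $\kappa_i$ does not involve $e$, and it involves only even powers of $t$. So the last conclusion says that
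\begin{equation}\label{eq:derivative}
\partial\bar\kappa/\partial t=0.
\end{equation}
Let $q\ne i,l$. By (\ref{eq:restrict}), $\kappa_i|_{a_q=0}$ is divisible by $a_l+t$. Hence $a_q$ divides $\bar\kappa$. Next set $a_q=t$ in (\ref{eq:kappa}). The equation with index $q$ gives $b_j=tc_j$, and those with indices $i$ and $l$ give
\[
a_i(a_i+t)\kappa_i=c_j=a_l(a_l+t)\kappa_l.
\]
So $\kappa_i|_{a_q=t}$ is also divisible by $a_l+t$, and therefore $a_q+t$ divides $\bar\kappa$. By (\ref{eq:derivative}), even $(a_q+t)^2$ divides $\bar\kappa$. Thus $\bar\kappa$ is divisible by
\[
\prod_{q\ne i,l}a_q(a_q+t)^2.
\]
This product has degree $3m-6$, which exceeds $2m-3$ because $m\ge4$. Hence $\bar\kappa=0$.

We have shown that $\kappa_i|_{t=a_i}$ is divisible by $a_i+a_l$. Setting $a_l=0$ and using (\ref{eq:restrict}), we find that $a_i$ divides
\[
\ell_l\prod_{h\ne i,l}(a_h+a_i)^2.
\]
So $a_i$ divides the linear form $\ell_l$. This holds for every $i\ne l$, whence $\ell_l=0$. This proves ($b$).
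\end{proof}

\end{document}
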